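\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\adj}{adj}
\begin{document}
\title{Closed-form identification and estimation of\\ dynamic discrete choice models with fixed effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permanent unobserved heterogeneity makes dynamic discrete choice models hard to identify and costly to estimate, because the agent's type enters her continuation value. We show that the type can be averaged out exactly in the forward-looking multinomial logit model with switching costs and a continuous exogenous state. Each agent has her own intercept for every pair of previous and current choices, and the joint distribution of these fixed effects and the initial state is unrestricted. Our main result is that, with $J+1$ alternatives, a panel of $5(J+1)$ periods yields linear equations for the discount factor and the nonparametric payoff function. The equations are sharp: no longer panel identifies more about these parameters. The discount factor is identified without an exclusion restriction exactly when the slope of the continuation value varies across agents. The equations give an estimator that converges at a polynomial rate and requires neither solving the model nor numerical optimization.
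\begin{description}
\item[Keywords:] Dynamic discrete choice, fixed effects, discount factor, switching costs, panel data.
\item[JEL Codes:] C14, C23, C25, C63
\end{description}
\end{abstract}

\section{Introduction}

Models of entry and exit, demand with switching costs, and labor mobility share a common form. An agent who last chose $s$, and who faces an exogenous state $z$, receives from alternative $a$ the payoff
\begin{equation}\label{eq:payoff}
u(s,a,z)+\lambda(s,a)+\epsilon(a).
\end{equation}
Here $\lambda$ is her permanent unobserved type and $\epsilon$ is a logit shock. She discounts the future by $\beta$. The usual way to estimate $(u,\beta)$ is to specify a distribution for $\lambda$ and maximize a mixture likelihood. Evaluating this likelihood requires solving a dynamic program for each type, and the likelihood need not be concave.

Bunting and Ura (2023) shorten this search with linear restrictions that are estimated from the reduced form and do not depend on the distribution of types. Their restrictions come from directions of the state that move payoffs without moving transitions. Being homogeneous, they leave the scale of payoffs to numerical search, and they disappear when the transition depends on the whole state. In that case the difficulty is also one of identification. A change in a persistent price moves both the current payoff and the continuation value, and the second effect depends on $\lambda$. The fixed effects method of Aguirregabiria, Gu and Luo (2021) removes the continuation value by conditioning. It recovers switching costs, but neither the effect of $z$ nor the discount factor.

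In this paper we show that linear restrictions determine these parameters too. With $J+1$ alternatives, $5(J+1)$ periods identify the coefficients of a linear system in $\beta$ and the gradient of $u$ (Theorem \ref{thm:main}). The function $u$ is nonparametric, the transition may depend on every component of $z$, and the distribution of the matrix $\lambda$ is unrestricted. In particular, switching costs may differ across agents. The system determines $u$ given $\beta$, and it determines $\beta$ whenever a panel of any length would (Theorem \ref{thm:id}). Under primitive conditions, $\beta$ is identified if and only if there is both heterogeneity and state dependence (Theorem \ref{thm:rank}). This contrasts with the homogeneous model, in which $\beta$ is not identified (Rust, 1994; Magnac and Thesmar, 2002). Solving the sample version of the system gives a closed-form estimator, from which Newton--Raphson updates reach a likelihood-based estimator without a global search (Theorem \ref{thm:est}).

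Our approach rests on the following observation. A short panel reveals the average over types of certain \emph{polynomials} in the choice probabilities. The inversion of Hotz and Miller (1993) involves \emph{logarithms} of choice probabilities, and a continuum of them, one for each possible future state. However, if $\psi$ is the difference in value between two previous choices, then both $e^{\psi}$ and $e^{-\psi}$ are linear in the choice probabilities at that future state. Hence $\nabla\psi=e^{-\psi}\nabla e^{\psi}$ is a polynomial in choice probabilities and their derivatives. What remains is to multiply by one positive weight so that every term becomes the probability of a feasible sequence of choices.

This paper relates to two literatures. The first identifies the types themselves through spectral decompositions, under rank or injectivity conditions (Kasahara and Shimotsu, 2009; Hu and Shum, 2012). The closest result is Bunting (2022), who proves injectivity from primitives. His main theorem takes payoffs to be linear, the discount factor to be known and the transition to be real analytic. It allows transitions that depend on choices and recovers the distribution of types, which we do not. Estimators in this tradition are iterative (Arcidiacono and Miller, 2011; Chen, Kasahara and Shimotsu, 2026). The second literature eliminates fixed effects. For myopic agents, see Honor\'e and Kyriazidou (2000), Honor\'e and Weidner (2025), and Dano, Honor\'e and Weidner (2026). For forward-looking agents, Aguirregabiria (2023) identifies a price coefficient from transitory price changes that leave expectations unchanged. We need no such variation. To our knowledge, ours are the first fixed effects moment conditions that identify the payoff from a persistent state and the discount factor.

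Several ingredients are borrowed. Weighting by inverse transition densities is from Kasahara and Shimotsu (2009). Comparing periods with equal covariates is from Honor\'e and Kyriazidou (2000), and differentiating at such points is from Hoderlein and White (2012) and Chernozhukov, Fern\'andez-Val and Newey (2019). Exponential reweighting of logit outcomes appears in Kitazawa (2022) and Honor\'e and Weidner (2025). Our equation for each type is the derivative of a familiar Euler equation (Artu\c{c}, Chaudhuri and McLaren, 2010). Finally, two types play for us the role that two states with equal payoffs play in Abbring and Daljord (2020).

Section \ref{sec:ddc} explains the idea in an entry model and then sets out the general model. Section \ref{sec:id} gives the linear system and studies its rank. Section \ref{sec:est} presents the estimator. Proofs not given in the text are in the Appendix.

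\section{Linear restrictions in dynamic discrete choice models}\label{sec:ddc}

Throughout, $f(z'\mid z)$ is the transition density of the exogenous state, and $K\phi(z)=\int\phi(z')f(z'\mid z)\,dz'$.

\subsection{An illustrative entry model}\label{sec:simple}

Consider the following special case of Assumption \ref{a:model} below. A firm is active ($A_t=1$) or inactive ($A_t=0$), and $Z_t\in[0,1]$. Being active pays $\pi(Z_t)+\lambda+A_{t-1}\log w$ plus a logistic shock, and being inactive pays zero. The scalar $\lambda$ is a fixed effect, while the entry cost $\log w$ is common to all firms. We observe $A_0$ and $(Z_t,A_t)_{t=1}^4$.

Let $P_s(z)$ be the probability that a firm of type $\lambda$ is active given $A_{t-1}=s$ and $Z_t=z$. Let $\psi(z)$ be its value of incumbency. Suppressing $\lambda$ from the notation,
\begin{equation}\label{eq:binary}
P_s=\frac{w^se^{\alpha}}{1+w^se^{\alpha}},\qquad
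\psi=\log\frac{1+we^{\alpha}}{1+e^{\alpha}},\qquad
\alpha=\pi+\lambda+\beta K\psi .
\end{equation}
In the rest of this subsection we condition on $A_0=0$ and $Z_1=z$, and use versions of conditional expectations that are continuous in the later states. Given $Z_2=Z_3=z$, the probability of the choices $(0,1,1)$ is $w$ times that of $(1,0,1)$. Thus $w$ is identified, as in Aguirregabiria, Gu and Luo (2021). Define
\[
U_t=(1-A_{t-1})A_t\,w^{-A_{t+1}}-A_{t-1}(1-A_t)\,w^{A_{t+1}-1}
\]
and the observable functions
\begin{align*}
m_0(z)&=\Pr(A_1=1,A_2=0\mid Z_2=z),\\
m_1(z)&=\partial_{z_2}E[U_2\mid Z_2=z_2,Z_3=z]\big|_{z_2=z},\\
m_2(z,x)&=\partial_{z_3}E[A_1(1-A_2)U_3\mid Z_2=z,Z_3=z_3,Z_4=x]\big|_{z_3=x}.
\end{align*}

\begin{lemma}\label{lem:simple}
Let $F(x\mid z)=\int_0^xf(z'\mid z)\,dz'$. Whatever the distribution of $\lambda$ given $(A_0,Z_1)$,
\begin{equation}\label{eq:simple}
m_1(z)=\pi'(z)\,m_0(z)-\beta(w-1)\int_0^1\partial_zF(x\mid z)\,m_2(z,x)\,dx .
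\end{equation}
\end{lemma}
\begin{proof}
Put $g=P_0(1-P_1)$ and $\chi=g\alpha'$. Direct calculation from \eqref{eq:binary} gives $\psi'=(w-1)\chi$ and
\[
\chi=P_0'\cdot\Big(1-P_1+\frac{P_1}{w}\Big)=P_1'\cdot\Big(\frac{1-P_0}{w}+P_0\Big).
\]
Hence, for either value of $A_{t-1}$, the derivative in $z_t$ of $E[U_t\mid\lambda,A_{t-1},Z_t=z_t,Z_{t+1}=x]$ at $z_t=x$ is $\chi(x)$. Later states carry no information on $\lambda$, so
\[
m_0=E[g(z)],\qquad m_1=E[\chi(z)],\qquad m_2=E[g(z)\chi(x)].
\]
Integration by parts gives $(K\psi)'(z)=-\int\partial_zF(x\mid z)\psi'(x)\,dx$. Now differentiate the last equation in \eqref{eq:binary}, multiply by $g(z)$, and average over $\lambda$. Lemma \ref{lem:smooth} in the Appendix justifies differentiating under the expectation.
\end{proof}

The integral in \eqref{eq:simple} measures the response of the continuation value to $z$, averaged with the same weights as the other terms. It is computed without learning any firm's type. Given $\beta$, the equation delivers $\pi'(z)$ as a ratio. If $\pi(z)=\gamma z$, it provides one linear restriction on $(\gamma,\beta)$ for each $z$.

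\subsection{Multinomial models with unrestricted fixed effects}

We now allow the choice set $\{0,\dots,J\}$ and the payoff \eqref{eq:payoff}, where $\lambda$ is a random real matrix. The horizon is infinite, and we observe $(Z_t,A_t)_{t=1}^T$.

\begin{assumption}\label{a:model}
(i) The state lies in $\mathcal Z=[0,1]^d$, each $u(s,a,\cdot)$ is continuously differentiable, and $\beta\in(0,1)$.
(ii) $u(s,0,\cdot)=0$, $\lambda(s,0)=0$, and $u(s,a,z^*)=0$ at a fixed point $z^*$.
(iii) Given $\lambda$ and the history up to $t$, the state $Z_{t+1}$ has density $f(\cdot\mid Z_t)$, which the agent knows. The function $f$ is positive and continuous on $\mathcal Z^2$, and $\nabla_zf(z'\mid z)$ exists and is continuous.
(iv) The shocks are centered type I extreme value and i.i.d.\ across alternatives and periods. They are independent of $\lambda$, $A_0$ and the exogenous states.
\end{assumption}

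The joint distribution of $(\lambda,A_0,Z_1)$ is unrestricted. Part (ii) contains the usual outside good normalization, and assigns the level of payoffs to the fixed effects.\footnote{If the outside good pays $k(s,z)$, add $-k(s,z)+\beta K[k(a,\cdot)-k(0,\cdot)](z)$ to \eqref{eq:payoff}. This leaves the choice probabilities, the form of the model and $\beta$ unchanged, and makes the outside payoff zero.} The density $f$ is identified from the observed transitions.

For each type, the value function is the unique bounded solution of
\[
V(s,z)=\log\sum_{a=0}^J\exp\{u(s,a,z)+\lambda(s,a)+\beta KV(a,\cdot)(z)\},
\]
and the probability of moving from $s$ to $a$ is
\begin{equation}\label{eq:ccp}
P_{sa}(z)=\exp\{u(s,a,z)+\lambda(s,a)+\beta KV(a,\cdot)(z)-V(s,z)\}.
\end{equation}
Define $\psi_a=V(a,\cdot)-V(0,\cdot)$ and $\alpha_a=\log(P_{0a}/P_{00})$. All of these depend on $\lambda$, and
\begin{equation}\label{eq:euler}
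\alpha_a(z)=u(0,a,z)+\lambda(0,a)+\beta K\psi_a(z).
\end{equation}

Let $\omega=P_{A_00}(Z_1)$ be the agent's probability of choosing $0$ in the first period. For $k\le T$, choices $a_2,\dots,a_k$, and $a_1=0$, define the \emph{path probability}
\[
M(a_2,\dots,a_k;z_2,\dots,z_k)=E\Big[\omega\prod_{t=2}^kP_{a_{t-1}a_t}(z_t)\Big].
\]

\begin{lemma}\label{lem:path}
Under Assumption \ref{a:model}, every path probability with $k\le T$ is identified at every $(z_2,\dots,z_k)$.
\end{lemma}
\begin{proof}
Condition on $(\lambda,A_0,Z_1)$ and integrate period by period. For every bounded measurable $\phi$, this gives
\begin{equation}\label{eq:weight}
E\left[\frac{1\{A_1=0,A_2=a_2,\dots,A_k=a_k\}\,\phi(Z_2,\dots,Z_k)}{\prod_{t=2}^kf(Z_t\mid Z_{t-1})}\right]=\int\phi\,M\,dz_2\cdots dz_k .
\end{equation}
This determines $M$ almost everywhere, and $M$ is continuous by Lemma \ref{lem:smooth}.
\end{proof}

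\section{Identification by a linear system}\label{sec:id}

Fix an alternative $a\ge1$, a coordinate $j\le d$ and a state $z$. Consider two random variables, both functions of the type:
\[
D=\partial_j\alpha_a(z),\qquad C=\partial_jK\psi_a(z).
\]
They are the slopes of the log odds and of the relative continuation value. By \eqref{eq:euler},
\begin{equation}\label{eq:line}
D=\partial_ju(0,a,z)+\beta C .
\end{equation}
Thus all types lie on one line, whose intercept is the marginal payoff and whose slope is the discount factor. A short panel does not reveal $(C,D)$ for any agent. We show that it nevertheless reveals enough weighted moments to fit the line.

To define the weight, write $p_{sb}=P_{sb}(z)$ and $\tilde p=(p_{sb})_{s,b\ge1}$, and set
\[
\tau=\det(I-\tilde p),\qquad
B=\prod_{(s,b):\ s\in\{0,a\}\text{ or }b\in\{0,a\}}p_{sb},\qquad
G=p_{00}\,p_{0a}\,B\,\tau .
\]
The weight $G$ is bounded and strictly positive (Lemma \ref{lem:reset}). Let $\nu$ be the distribution of types defined by $E_\nu[\phi]=E[\omega G\phi]/E[\omega G]$. It depends on $(a,z)$ and has the same null sets as the distribution of $\lambda$. Finally, for $x\in\mathcal Z$ and each alternative $b$, let
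\[
\kappa_b(x)=\exp\{u(a,b,x)-u(0,b,x)-u(a,b,z)+u(0,b,z)\}.
\]
This function describes how switching costs vary with the state. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{a:model} holds and $T\ge5(J+1)$. For every $(a,j,z)$:
\begin{enumerate}
\item[(i)] Each $\kappa_b(x)$ is a ratio of two path probabilities.
\item[(ii)] The moments $E_\nu[D]$, $E_\nu[C]$, $E_\nu[D^2]$ and $E_\nu[DC]$ are identified. They are given in closed form, in terms of $f$ and the path probabilities, by \eqref{eq:momD}--\eqref{eq:Cint}.
\item[(iii)] The structural parameters solve
\begin{equation}\label{eq:system}
\begin{pmatrix}1&E_\nu[C]\\ E_\nu[D]&E_\nu[DC]\end{pmatrix}
\begin{pmatrix}\partial_ju(0,a,z)\\ \beta\end{pmatrix}
=\begin{pmatrix}E_\nu[D]\\ E_\nu[D^2]\end{pmatrix}.
\end{equation}
The determinant of this system is $\Cov_\nu(D,C)=\beta\Var_\nu(C)$.
\end{enumerate}
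\end{theorem}

Each factor of $G$ has a purpose. The product $p_{00}p_{0a}$ clears the denominators in $D$. The product $B$ clears the denominators that arise because switching costs are type specific. The determinant $\tau$ solves a problem that is new with more than two alternatives. Measuring $e^{-\psi_a}$ requires summing over the agent's next choice, which leaves her at an arbitrary alternative. We must then return her to alternative $0$ with a weight that does not depend on where she was. Lemma \ref{lem:reset} shows that $\tau$ is such a weight.

The additive form of the heterogeneity is not needed for parts (i) and (ii). Suppose \eqref{eq:payoff} also contains an agent-specific function $\eta(a,z)$, with $\eta(0,\cdot)=0$, that is continuously differentiable with gradient bounded uniformly across agents. It cancels from equation \eqref{eq:cross} of the proof, and the argument is otherwise unchanged. Then $E_\nu[D]-\beta E_\nu[C]$ is a positively weighted average of the agents' marginal payoffs. If $\eta(a,\cdot)$ does not depend on $z_j$, then \eqref{eq:system} holds as stated. The type may therefore be infinite dimensional.

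\subsection{Rank of the linear system}

Whether $\beta$ is identified depends on the observable quantity
\[
\Delta=\sum_{a=1}^J\sum_{j=1}^d\int_{\mathcal Z}\Cov_\nu(D,C)\,dz\ \ge0 .
\]
The next theorem shows that the linear system loses nothing.

\begin{theorem}\label{thm:id}
Suppose Assumption \ref{a:model} holds and $T\ge5(J+1)$.
\begin{enumerate}
\item[(i)] Given $\beta$, the function $u$ is identified.
\item[(ii)] If $\Delta>0$, then $\beta$ and $u$ are jointly identified, and
\begin{equation}\label{eq:beta}
\beta=\frac1\Delta\sum_{a=1}^J\sum_{j=1}^d\int_{\mathcal Z}\Var_\nu(D)\,dz .
\end{equation}
\item[(iii)] If $\Delta=0$, then for every $\beta'\in(0,1)$ there is a model satisfying Assumption \ref{a:model}, with discount factor $\beta'$, that generates the same distribution of the data for every $T$.
\end{enumerate}
Consequently the identified set for $(u,\beta)$ is the same for all $T\ge5(J+1)$.
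\end{theorem}

The reason no exclusion restriction is needed is that all types face the same marginal payoff. If their log odds respond differently to $z$, the difference must come from their continuation values, and its size measures $\beta$. We now give primitive conditions under which such differences exist.

\begin{theorem}\label{thm:rank}
In addition to Assumption \ref{a:model}, suppose that:
\begin{enumerate}
\item[(a)] $u(s,a,z)$ does not depend on $s$;
\item[(b)] a continuous function $\phi$ is constant whenever $K\phi$ is constant;
\item[(c)] for almost every type, the range of $z\mapsto(\alpha_1(z),\dots,\alpha_J(z))$ has an interior point.
\end{enumerate}
Then $\Delta>0$ if and only if $\lambda$ is not almost surely constant and, with positive probability, $\lambda(s,a)\ne\lambda(0,a)$ for some $(s,a)$. When $J=1$, condition (c) holds whenever $u(0,1,\cdot)$ is not constant.
\end{theorem}

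Condition (a) says that switching costs do not vary with $z$. Condition (b) says that the state is persistent in every direction. It holds for a Gaussian autoregression truncated to $\mathcal Z$ with a nonsingular coefficient matrix, by completeness of exponential families. In the entry model of Section \ref{sec:simple} with such a state, ten periods therefore identify $\beta$ and $\pi$ as soon as $\pi$ is not constant, $w\ne1$, and firms are not all alike.

\section{Estimation}\label{sec:est}

We observe $n$ independent and identically distributed agents. Let $q=d(5J+4)$. For an integer $r\ge3$, choose $h\asymp(\log n/n)^{1/(2r+q)}$ with $1/h$ an integer.

\begin{assumption}\label{a:est}
The functions $u$ and $f(z'\mid z)$ have continuous derivatives in $z$ up to order $r$. An estimator $\hat f$ satisfies $\sup|\hat f-f|=O_p(h^r)$ and $\sup\|\nabla_z\hat f-\nabla_zf\|=O_p(h^{r-2})$.
\end{assumption}

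A $\sqrt n$-consistent estimator of a smooth parametric transition meets these requirements. The estimator of $(u,\beta)$ has two steps.
\begin{itemize}
\item[]\textbf{Step 1:} For each path with $k\le5(J+1)$, divide $\mathcal Z^{k-1}$ into cubes of side $h$. Take an orthonormal basis $\{\phi_l\}$ of the polynomials of degree less than $r$ on each cube, extended by zero. Set $\hat M=\sum_l\hat c_l\phi_l$, where $\hat c_l$ is the sample analog of the left side of \eqref{eq:weight} with $\phi=\phi_l$ and $f=\hat f$. Derivatives of $\hat M$ are taken within cubes.
\item[]\textbf{Step 2:} Substitute $(\hat M,\hat f)$ in the formulas of Theorem \ref{thm:main}. Compute $\hat\beta$ from \eqref{eq:beta} and $\hat u$ from \eqref{eq:u}.
\end{itemize}
Both steps involve only sample averages, arithmetic and integration.

The estimator can also replace the global search in a parametric analysis. Suppose $u$ is a linear combination of known, linearly independent continuous functions, with coefficients $\gamma$, and let $\theta=(\gamma,\beta)$. Form $\tilde\theta$ from $\hat\beta$ and the least squares projection of $\hat u$ on these functions. Let $\hat\theta^*$ be a target estimator that maximizes a criterion $\hat Q$. One example is the likelihood with type probabilities on a fixed grid concentrated out (Fox, Kim, Ryan and Bajari, 2011). Following Robinson (1988) and Bunting and Ura (2023), let $\hat\theta_L$ be the result of $L$ Newton--Raphson updates of $\hat Q$ started at $\tilde\theta$.

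\begin{theorem}\label{thm:est}
Suppose Assumptions \ref{a:model} and \ref{a:est} hold, $T\ge5(J+1)$ and $\Delta>0$. Let $\rho_n=(\log n/n)^{(r-2)/(2r+q)}$.
\begin{enumerate}
\item[(i)] $|\hat\beta-\beta|+\sup|\hat u-u|=O_p(\rho_n)$.
\item[(ii)] Suppose $\hat\theta^*=\theta+O_p(n^{-1/2})$ solves the first-order condition for $\hat Q$. Suppose also that, on a fixed ball around $\theta$, the inverse of the Hessian of $\hat Q$ and the Lipschitz constant of that Hessian are $O_p(1)$. Then $\hat\theta_L-\hat\theta^*=O_p(\rho_n^{2^L})$ for each fixed $L$.
\end{enumerate}
\end{theorem}

The rate in part (i) is polynomial for every distribution of the fixed effects, and its exponent tends to $1/2$ as $r$ grows. In part (ii), a fixed number of updates from a single starting value gives first-order equivalence with the target. Since $q$ is large, the first-step rate is slow unless the primitives are very smooth. We have not studied finite-sample performance, and we do not claim that the rate or the number of periods is the best possible.

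\section{Conclusion}

We have shown that the payoff function and the discount factor of the forward-looking logit model with switching costs solve linear equations whose coefficients are identified from a short panel. The equations hold for any distribution of the fixed effects, exhaust what the data identify about these parameters, and lead to a closed-form estimator. The argument uses logit shocks, a continuous exogenous state, and dependence on the past through the last choice only. Whether exact restrictions of this kind exist when choices also move the continuous state is a question we leave open.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abbring, J. H. and \O. Daljord (2020). Identifying the discount factor in dynamic discrete choice models. \emph{Quantitative Economics} 11.
\item Aguirregabiria, V. (2023). Dynamic demand for differentiated products with fixed-effects unobserved heterogeneity. \emph{Econometrics Journal} 26.
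\item Aguirregabiria, V., J. Gu and Y. Luo (2021). Sufficient statistics for unobserved heterogeneity in structural dynamic logit models. \emph{Journal of Econometrics} 223.
\item Arcidiacono, P. and R. A. Miller (2011). Conditional choice probability estimation of dynamic discrete choice models with unobserved heterogeneity. \emph{Econometrica} 79.
\item Artu\c{c}, E., S. Chaudhuri and J. McLaren (2010). Trade shocks and labor adjustment: A structural empirical approach. \emph{American Economic Review} 100.
\item Bunting, J. (2022). Continuous permanent unobserved heterogeneity in dynamic discrete choice models. arXiv:2202.03960.
\item Bunting, J. and T. Ura (2023). Faster estimation of dynamic discrete choice models using index invertibility. arXiv preprint.
\item Chen, E., H. Kasahara and K. Shimotsu (2026). Sequential estimation of dynamic discrete choice models with unobserved heterogeneity. arXiv:2604.26205.
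\item Chernozhukov, V., I. Fern\'andez-Val and W. K. Newey (2019). Nonseparable multinomial choice models in cross-section and panel data. \emph{Journal of Econometrics} 211.
\item Dano, K., B. E. Honor\'e and M. Weidner (2026). Dynamic panel multinomial logit models. arXiv:2610.17104.
\item Fox, J. T., K. Kim, S. P. Ryan and P. Bajari (2011). A simple estimator for the distribution of random coefficients. \emph{Quantitative Economics} 2.
\item Hoderlein, S. and H. White (2012). Nonparametric identification in nonseparable panel data models with generalized fixed effects. \emph{Journal of Econometrics} 168.
\item Honor\'e, B. E. and E. Kyriazidou (2000). Panel data discrete choice models with lagged dependent variables. \emph{Econometrica} 68.
\item Honor\'e, B. E. and M. Weidner (2025). Moment conditions for dynamic panel logit models with fixed effects. arXiv:2005.05942.
\item Hotz, V. J. and R. A. Miller (1993). Conditional choice probabilities and the estimation of dynamic models. \emph{Review of Economic Studies} 60.
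\item Hu, Y. and M. Shum (2012). Nonparametric identification of dynamic models with unobserved state variables. \emph{Journal of Econometrics} 171.
\item Kasahara, H. and K. Shimotsu (2009). Nonparametric identification of finite mixture models of dynamic discrete choices. \emph{Econometrica} 77.
\item Kitazawa, Y. (2022). Transformations and moment conditions for dynamic fixed effects logit models. \emph{Journal of Econometrics} 229.
\item Magnac, T. and D. Thesmar (2002). Identifying dynamic discrete decision processes. \emph{Econometrica} 70.
\item Robinson, P. M. (1988). The stochastic difference between econometric statistics. \emph{Econometrica} 56.
\item Rust, J. (1994). Structural estimation of Markov decision processes. \emph{Handbook of Econometrics}, Vol.\ 4.
\end{list}}

\appendix
\numberwithin{equation}{section}
\section{Proofs}

\subsection{Smoothness of the choice probabilities}

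The following lemma is the reason that no moment condition on $\lambda$ is needed. Take $r=1$ under Assumption \ref{a:model}, and $r$ as given under Assumption \ref{a:est}.

\begin{lemma}\label{lem:smooth}
The functions $KV(a,\cdot)$, $V(s,\cdot)$ and $\log P_{sa}$ have continuous derivatives of orders $1,\dots,r$ that are bounded uniformly in $\lambda$.
\end{lemma}
\begin{proof}
Let $o_V$ and $o_u$ be the largest oscillations over $\mathcal Z$ of the functions $V(s,\cdot)$ and $u(s,a,\cdot)$. The log-sum-exp function is 1-Lipschitz in the maximum norm, and $K$ does not increase oscillation. The Bellman equation therefore gives $o_V\le o_u+\beta o_V$, so $o_V\le o_u/(1-\beta)$ for every $\lambda$.

Since $f(\cdot\mid z)$ integrates to one, any derivative $\partial$ in $z$ of order between $1$ and $r$ satisfies
\[
\partial KV(a,\cdot)(z)=\int\partial f(z'\mid z)\,[V(a,z')-V(a,z^*)]\,dz' .
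\]
This is continuous and bounded uniformly in $\lambda$. Each derivative of positive order of log-sum-exp is bounded. The chain rule gives the claim for $V$, and \eqref{eq:ccp} gives it for $\log P_{sa}$.
\end{proof}

In particular, $P_{sa}(x)/P_{sa}(z)$ and $\exp\{\pm(\psi_a(x)-\psi_a(z))\}$ are bounded uniformly in $\lambda$, together with their derivatives. We may therefore differentiate under the expectations below.

\subsection{Proof of Theorem \ref{thm:main}}

A \emph{monomial} is a product of factors $P_{sb}(x)$, where the state $x$ may differ across factors. Its \emph{graph} is the directed multigraph on $\{0,\dots,J\}$ with one edge $s\to b$ for each factor. We say that a monomial has \emph{net flow $c\to c'$} if, at every vertex $v$, out-degree minus in-degree equals $1\{v=c\}-1\{v=c'\}$. It is \emph{balanced} if this holds with $c=c'$.

\begin{lemma}\label{lem:walk}
Let $\Pi$ be a monomial with at most $T-1$ factors. Suppose its graph contains the edge $0\to b$ for every $b$ and it has net flow $0\to c$ for some $c$. Then $E[\omega\Pi]$ is a path probability.
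\end{lemma}
\begin{proof}
The graph is weakly connected. By Euler's theorem for directed multigraphs, its edges can be ordered into a walk from $0$ to $c$ that uses each edge once. Let $a_2,\dots,a_k$ be the vertices visited after the start, and let $z_t$ be the state in the factor attached to the edge $a_{t-1}\to a_t$. Then $\Pi=\prod_{t=2}^kP_{a_{t-1}a_t}(z_t)$ with $k\le T$.
\end{proof}

The next lemma is a form of the cofactor identity behind the Markov chain tree theorem.

\begin{lemma}\label{lem:reset}
We have $0<\tau\le2^J$. For each $c\in\{0,\dots,J\}$, $\tau$ equals a polynomial in the $p_{sb}$ of degree at most $J$, with integer coefficients not depending on $\lambda$, all of whose monomials have net flow $c\to0$.
\end{lemma}
\begin{proof}
The matrix $\tilde p$ is nonnegative with row sums less than one, so its eigenvalues have modulus less than one. Hence $\det(I-t\tilde p)\ne0$ for $t\in[0,1]$, and $0<\tau\le2^J$.

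For $c=0$, use the polynomial $\det(I-\tilde p)$. For $c\ge1$, the rows of $(p_{sb})$ sum to one, so $(I-\tilde p)\mathbf 1=(p_{s0})_{s\ge1}$. Multiplying by the adjugate gives
\begin{equation}\label{eq:adj}
\tau=\sum_{s=1}^J\adj(I-\tilde p)_{cs}\,p_{s0}.
\end{equation}
Both polynomials have degree at most $J$.

To find the net flows, regard the $p_{sb}$ as indeterminates and replace each by $p_{sb}\xi_s/\xi_b$. This multiplies a monomial by $\prod_v\xi_v^{\mathrm{out}(v)-\mathrm{in}(v)}$. It also conjugates $I-\tilde p$ by a diagonal matrix. So the determinant is unchanged, and $\adj(I-\tilde p)_{cs}$ is multiplied by $\xi_c/\xi_s$. Thus every monomial of the determinant is balanced, and every monomial of \eqref{eq:adj} has net flow $c\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S(x)=\exp\{\psi_a(x)-\psi_a(z)\}$. By \eqref{eq:ccp},
\[
\frac{P_{ab}(x)}{P_{0b}(x)}=\exp\{u(a,b,x)-u(0,b,x)+\lambda(a,b)-\lambda(0,b)-\psi_a(x)\}.
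\]
Dividing by the same expression at $z$ removes the fixed effects:
\begin{equation}\label{eq:cross}
\frac{P_{ab}(x)\,p_{0b}}{P_{0b}(x)\,p_{ab}}=\frac{\kappa_b(x)}{S(x)}.
\end{equation}

\emph{Part (i).} Divide \eqref{eq:cross} by its version for $b=0$, where $\kappa_0=1$. For every type this gives
\[
P_{00}(x)\,p_{a0}\,p_{0b}\,P_{ab}(x)=\kappa_b(x)\,p_{00}\,P_{a0}(x)\,P_{0b}(x)\,p_{ab}.
\]
Multiply by $\omega\,p_{0a}^2\,p_{b0}$ and take expectations. With $\mathbf a=(0,a,0,b,0,a,b)$, we obtain
\begin{equation}\label{eq:kappa}
\kappa_b(x)=\frac{M(\mathbf a;x,z,z,z,z,z,x)}{M(\mathbf a;z,z,x,x,z,z,z)}.
\end{equation}
This uses $8\le T$ periods, and the denominator is positive.

\emph{Part (ii).} Since $\sum_bP_{ab}(x)=\sum_bP_{0b}(x)=1$, equation \eqref{eq:cross} implies
\begin{equation}\label{eq:S}
S(x)=\sum_{b=0}^J\kappa_b(x)\,\frac{p_{ab}}{p_{0b}}\,P_{0b}(x),\qquad
\frac1{S(x')}=\sum_{c=0}^J\frac1{\kappa_c(x')}\,\frac{p_{0c}}{p_{ac}}\,P_{ac}(x').
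\end{equation}
Let $R(x)=P_{0a}(x)/p_{0a}-P_{00}(x)/p_{00}$, and define
\begin{gather*}
H_0=E[\omega G],\qquad H_1(x)=E[\omega G\,R(x)],\qquad H_2(x,x')=E[\omega G\,R(x)R(x')],\\
H_3(x,x')=E[\omega G\,S(x)/S(x')],\qquad H_4(x,x',x'')=E[\omega G\,R(x'')\,S(x)/S(x')].
\end{gather*}
We claim that each $H_i$ is a finite linear combination of path probabilities, with coefficients determined by the identified functions $\kappa_b$.

Note first that $B$ has $(J+1)^2-(J-1)^2=4J$ factors. It is balanced, because it contains $p_{bs}$ whenever it contains $p_{sb}$. It contains $p_{0b}$ and $p_{ab}$ for every $b$.

For $H_0$, $H_1$ and $H_2$, expand $R$, and expand $\tau$ into balanced monomials by Lemma \ref{lem:reset}. The denominators cancel because $p_{00}p_{0a}B$ contains $p_{00}^2p_{0a}^2$. Multiplying by $P_{0e}(x)/p_{0e}$, for $e\in\{0,a\}$, changes the state in one factor and leaves the graph unchanged. So each resulting graph consists of the edges of $B$, the edges $0\to0$ and $0\to a$, and a balanced graph with at most $J$ edges. The net flow is $0\to a$ and there are at most $5J+2$ edges. Lemma \ref{lem:walk} applies.

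For $H_3$ and $H_4$, expand $S(x)/S(x')$ by \eqref{eq:S}. In the term indexed by $(b,c)$, expand $\tau$ into monomials $\tau_c$ with net flow $c\to0$. Up to coefficients that do not depend on the type, the terms of $G\,R(x'')S(x)/S(x')$ are
\[
p_{00}\,p_{0a}\,B\,\tau_c\cdot\frac{P_{0e}(x'')}{p_{0e}}\cdot\frac{P_{0b}(x)}{p_{0b}}\,p_{ab}\cdot\frac{P_{ac}(x')}{p_{ac}}\,p_{0c},\qquad e\in\{0,a\}.
\]
For $H_3$ the ratio involving $x''$ is absent. The denominator $p_{0e}$ cancels against $p_{00}p_{0a}$, while $p_{0b}$ and $p_{ac}$ cancel against two distinct factors of $B$. Each term is therefore a monomial. Its graph consists of the edges of $B$, the edges of $\tau_c$, and the four edges
\[
0\to0,\qquad 0\to a,\qquad a\to b,\qquad 0\to c .
\]
The edge $0\to c$ and $\tau_c$ are together balanced, so the net flow is $0\to b$. There are at most $4J+J+4\le T-1$ edges. Lemma \ref{lem:walk} applies again, which proves the claim.

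Next, $D=\partial_jR(z)$ and $\nabla\psi_a(x)=\nabla_x[S(x)/S(x')]\big|_{x'=x}$. Hence
\begin{align}
E_\nu[D]&=\frac{\partial_jH_1(z)}{H_0},&
E_\nu[D^2]&=\frac{\partial_{x_j}\partial_{x'_j}H_2\big|_{x=x'=z}}{H_0},\label{eq:momD}\\
E_\nu[\nabla\psi_a(x)]&=\frac{\nabla_xH_3\big|_{x'=x}}{H_0},&
E_\nu[D\,\nabla\psi_a(x)]&=\frac{\nabla_x\partial_{x''_j}H_4\big|_{x'=x,\;x''=z}}{H_0}.\label{eq:mompsi}
\end{align}
Finally, $\int\partial_{z_j}f(z'\mid z)\,dz'=0$, so $C=\int\partial_{z_j}f(z'\mid z)[\psi_a(z')-\psi_a(z)]\,dz'$. Write the bracket as a line integral and apply Fubini's theorem. For $\ell=0,1$,
\begin{equation}\label{eq:Cint}
E_\nu[D^\ell C]=\int_{\mathcal Z}\int_0^1\partial_{z_j}f(z'\mid z)\,(z'-z)^\intercal E_\nu\big[D^\ell\,\nabla\psi_a(z+t(z'-z))\big]\,dt\,dz' .
\end{equation}
The integrand is identified by \eqref{eq:mompsi}.

\emph{Part (iii).} Multiply \eqref{eq:line} by $1$ and by $D$, and take expectations under $\nu$. The expression for the determinant also follows from \eqref{eq:line}.
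\end{proof}

\subsection{Proof of Theorem \ref{thm:id}}

\begin{proof}
The formulas of Theorem \ref{thm:main} hold in every model satisfying Assumption \ref{a:model}. Given $\beta$, the first row of \eqref{eq:system} identifies $\nabla u(0,a,z)$ for all $(a,z)$. By Assumption \ref{a:model}(ii),
\begin{equation}\label{eq:u}
u(0,b,x)=\int_0^1(x-z^*)^\intercal\nabla u(0,b,z^*+t(x-z^*))\,dt,\qquad
u(a,b,x)=u(0,b,x)+\log\kappa_b(x),
\end{equation}
where $\kappa_b$ is computed from \eqref{eq:kappa} at $z=z^*$. This proves (i). By \eqref{eq:line}, $\Var_\nu(D)=\beta\Cov_\nu(D,C)$. Summing and integrating gives \eqref{eq:beta}, which proves (ii).

Now suppose $\Delta=0$. The function $z\mapsto\Var_\nu(C)$ is nonnegative and continuous, and $\beta>0$, so it vanishes for all $(a,j,z)$. Since $\omega G>0$, each $\partial_jK\psi_a(z)$ is almost surely constant across types. Apply this on a countable dense set of states and use continuity. We find nonrandom, continuously differentiable functions $\mu_a$, with $\mu_0=0$, such that almost surely
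\begin{equation}\label{eq:degenerate}
K\psi_a(z)-K\psi_a(z^*)=\mu_a(z)\qquad\text{for all }a\text{ and }z .
\end{equation}
Given $\beta'$, define
\[
u'(s,a,z)=u(s,a,z)+(\beta-\beta')\mu_a(z),\qquad
\lambda'(s,a)=\lambda(s,a)+(\beta-\beta')K\psi_a(z^*).
\]
These satisfy Assumption \ref{a:model}, and by \eqref{eq:degenerate}
\[
v(s,a,z):=u(s,a,z)+\lambda(s,a)+\beta K\psi_a(z)=u'(s,a,z)+\lambda'(s,a)+\beta'K\psi_a(z).
\]
Let $W_s(z)=\log\sum_ae^{v(s,a,z)}$. The original Bellman equation gives $\psi_s=W_s-W_0$ and $P_{sa}=e^{v(s,a,\cdot)-W_s}$. Set $V'(0,\cdot)=(I-\beta'K)^{-1}W_0$ and $V'(s,\cdot)=V'(0,\cdot)+\psi_s$. Then
\[
\log\sum_a\exp\{u'(s,a,\cdot)+\lambda'(s,a)+\beta'KV'(a,\cdot)\}=\beta'KV'(0,\cdot)+W_s=V'(s,\cdot).
\]
So $V'$ is the value function of the new model, and its choice probabilities are again $P_{sa}$. Giving each agent the type $\lambda'$ and her original initial condition reproduces the data for every $T$. This proves (iii).

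The identified set is thus a single point in case (ii). In case (iii) it contains exactly one $u'$ for each $\beta'$, by (i). In neither case does it depend on $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}

\begin{proof}
If $\lambda$ is almost surely constant, so is $C$. If almost surely $\lambda(s,a)=\lambda(0,a)$ for all $(s,a)$, then (a) gives $\psi_a=0$, so $C=0$. In both cases $\Delta=0$.

Conversely, suppose $\Delta=0$ and that with positive probability $\lambda(s,\cdot)\ne\lambda(0,\cdot)$ for some $s$. We show that $\lambda$ is almost surely constant. Restrict attention to the probability one set of types for which (c) and \eqref{eq:degenerate} hold. Take the reference state to be $z^*$, so that $p_{sb}=P_{sb}(z^*)$, and put $t_b(x)=\exp\{\alpha_b(x)-\alpha_b(z^*)\}$. Note that $t_0=1$. Define the linear forms $\ell_s(t)=\sum_bp_{sb}t_b$. By (a), \eqref{eq:ccp} and \eqref{eq:S},
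\[
P_{sb}(x)=\frac{p_{sb}\,t_b(x)}{\ell_s(t(x))},\qquad
\exp\{\psi_s(x)-\psi_s(z^*)\}=\frac{\ell_s(t(x))}{\ell_0(t(x))}.
\]
By \eqref{eq:euler} and \eqref{eq:degenerate}, the function $t(\cdot)$ is the same for all types. By \eqref{eq:degenerate} and (b), so is $\psi_s(\cdot)-\psi_s(z^*)$. For two types with forms $\ell_s$ and $\ell_s'$, we therefore have $\ell_s\ell_0'=\ell_s'\ell_0$ on the range of $t(\cdot)$. By (c) and homogeneity, this is an identity of polynomials, for every $s$.

Choose the first type so that $\lambda(s,\cdot)\ne\lambda(0,\cdot)$ for some $s$. Then $\ell_s\ne\ell_0$. The coefficients of each form sum to one, so $\ell_s$ is not a multiple of $\ell_0$. Unique factorization implies that $\ell_0$ divides $\ell_0'$, and hence $\ell_0'=\ell_0$. It follows that $\ell_b'=\ell_b$ for all $b$. Thus all types have the same choice probabilities. These determine the type, because
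\[
\psi_b=\log\frac{P_{00}}{P_{b0}},\qquad
\lambda(s,b)=\log\frac{P_{sb}}{P_{s0}}-u(s,b,\cdot)-\beta K\psi_b .
\]
So $\lambda$ is almost surely constant.

Finally, let $J=1$. If (c) fails for some type, its continuous function $\alpha_1$ is constant. Then $t(\cdot)$ and $\psi_1$ are constant, and \eqref{eq:euler} shows that $u(0,1,\cdot)$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}

\begin{proof}
(i) There are finitely many paths, so fix one. Its path probability $M$ is a function of $q'\le q$ variables, and it has bounded derivatives up to order $r$ by Lemma \ref{lem:smooth}. Choose the basis on each cube by rescaling one fixed basis. Then derivatives of order $i$ of $\phi_l$ are $O(h^{-q'/2-i})$, and a bounded number of basis functions are nonzero at any point.

Let $c_l=\int\phi_lM$, and let $\tilde c_l$ be $\hat c_l$ computed with the true $f$. By \eqref{eq:weight}, $\tilde c_l$ is an average of i.i.d.\ terms with mean $c_l$. Since $f$ is bounded above and away from zero, these terms are $O(h^{-q'/2})$ and have bounded variance. There are $O(h^{-q'})$ coefficients, and $nh^{q'}/\log n\to\infty$. Bernstein's inequality and a union bound give
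\[
\max_l|\tilde c_l-c_l|=O_p\big(\sqrt{\log n/n}\big)=O_p(h^{r+q'/2}).
\]
The same argument shows that the sample mean of $|\phi_l|$ is $O_p(h^{q'/2})$ uniformly in $l$. Assumption \ref{a:est} then gives $\max_l|\hat c_l-\tilde c_l|=O_p(h^{r+q'/2})$.

The projection $\sum_lc_l\phi_l$ reproduces polynomials of degree less than $r$ on each cube. By Taylor's theorem, its derivatives of order $i\le2$ differ from those of $M$ by $O(h^{r-i})$. Combining these bounds, $\hat M-M$ and its derivatives up to order two are uniformly $O_p(h^{r-2})=O_p(\rho_n)$.

Formulas \eqref{eq:kappa}--\eqref{eq:Cint}, \eqref{eq:beta} and \eqref{eq:u} involve only these derivatives and $\nabla_zf$. They use sums, products, ratios, logarithms and integrals over bounded sets. The denominators and the arguments of logarithms are positive: they are path probabilities, the $\kappa_b$, $H_0$ and $\Delta$. By continuity and compactness, they are bounded away from zero. The formulas are therefore locally Lipschitz in the supremum norm, and (i) follows.

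(ii) By (i), $\tilde\theta-\hat\theta^*=O_p(\rho_n)$. Let $\theta_l$ be an iterate in the ball on which the conditions hold. A Taylor expansion of the first-order condition gives $\|\theta_{l+1}-\hat\theta^*\|\le O_p(1)\|\theta_l-\hat\theta^*\|^2$. By induction, the first $L$ iterates stay in the ball with probability approaching one, and $\hat\theta_L-\hat\theta^*=O_p(\rho_n^{2^L})$.
\end{proof}

\end{document}
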